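\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\numberwithin{equation}{section}
\title{The Hilbert Scheme of Contact Curves in $\CP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $V=\mathbb C^4$, with the symplectic form $\omega=dz_0\wedge dz_1-dz_2\wedge dz_3$. Attaching to each point $[v]\in\CP^3$ the plane $v^\perp$ defines a contact structure, and every contact structure on $\CP^3$ is projectively equivalent to this one. A curve tangent to these planes is called a contact (or Legendrian) curve. Bryant \cite{Br} showed that the twistor map $\CP^3\to S^4$ turns contact curves of degree $d$ into superminimal surfaces of area $4\pi d$, and that every compact Riemann surface embeds as a contact curve.

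Let $\cH(d,g)$ be the Hilbert scheme of smooth connected contact curves of degree $d$ and genus $g$. By a theorem of Ein \cite{Ei}, the Hilbert scheme of all smooth space curves is irreducible when $d\ge g+3$. In 1992 Ye \cite{Ye} showed that $\cH(d,g)$ is smooth in this range, and asked whether it is irreducible whenever it is non-empty \cite[Question 1]{Ye}. His other numbered question concerned Fano contact manifolds, which have now been classified (\cite{OAI}; see also \cite{Fu}).

For rational contact curves we refer to Loo \cite{Lo}. In higher genus, Chi and Mo \cite{CM} bounded the dimensions of the components of the space of contact maps from a fixed Riemann surface. Chi \cite{Ch} found a component of the expected dimension in the degrees $8g+1+3k$, $k\ge0$. We know of no earlier answer to Ye's question for $g\ge2$.

Our first main result (Theorem \ref{thm:red}) is that the answer is negative. \emph{The scheme $\cH(d,g)$ is reducible whenever}
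\[
g+3\le d\le 2g+4,\qquad d\equiv 2g+4 \pmod 6,\qquad 5d\ge 4g+50 .
\]
The last inequality removes only finitely many pairs. In particular $\cH(2g+4,g)$ is reducible for all $g\ge5$, and no bound $d\ge g+c$ with $c$ constant implies irreducibility.

Our second main result (Theorem \ref{thm:irr}) is that the answer becomes positive in a smaller linear range. \emph{If $g\ge2$ and $d\ge3g+4$, then $\cH(d,g)$ is non-empty and irreducible.} Under the weaker assumption $2d\ge5g+9$ it has exactly one component with general moduli. So for $g\ge5$ the degree from which $\cH(d,g)$ stays irreducible lies between $2g+5$ and $3g+4$. We have not been able to determine it exactly.

There are three sections. The first extends Ye's deformation theory to linear series with base points and branch points. The second studies the chords of a contact curve which are contact lines. They form a curve which can be disconnected, and this produces the reducible examples. The third proves irreducibility. Ye considered using a connectedness theorem for this purpose, and pointed out that the Hilbert scheme has neither the compactness nor the positivity required. Both appear after dividing by the symplectic group and allowing base points.

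\section{Contact Series and Their Deformations}

Throughout, $C$ is a smooth connected projective curve of genus $g$ with canonical bundle $K$. Sheaves are taken in the analytic topology.

A \emph{contact series} of degree $d$ is a triple $(C,A,s)$, where $A$ is a line bundle of degree $d$ and $s\in H^0(A)\otimes V$ has linearly independent coordinates and satisfies
\begin{equation}\label{eq:contact}
\omega(s,ds)=0\quad\text{in }H^0(K\otimes A^2).
\end{equation}
The left side does not depend on the local frame used to differentiate $s$. Let $B$ be the divisor of zeros of $s$ and put $A_0=A(-B)$. Then $s$ comes from a nowhere vanishing section $s_0$ of $A_0\otimes V$, which defines a contact map $f:C\to\CP^3$. Let $R$ be the divisor of zeros of $df$.

Series with $B=0$ are the same thing as non-degenerate contact maps. Non-degeneracy excludes only maps to lines. Indeed, the tangent lines of a contact curve are Lagrangian. If the curve lies in the plane $v^\perp$, they all pass through $[v]$, and the curve is a line.

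Let $\cA\subset A_0^2$ be the subsheaf of sections $h$ such that $dh$ vanishes on the divisor $R$. Here $h$ is differentiated in the frame given by any non-vanishing coordinate of $s_0$. The choice does not matter, since the derivative of the ratio of two such coordinates vanishes on $R$.

For smooth curves, the next proposition is part of \cite[Theorem 2.3]{Ye}.

\begin{proposition}\label{prop:def}
Suppose that $B$ is reduced and disjoint from $R$. There is an exact sequence of sheaves of vector spaces
\[
0\longrightarrow\cT\longrightarrow\cN\longrightarrow\cA\longrightarrow0,
\]
where $\cT$ has finite support and total dimension $2\deg B+\deg R$, such that the first order deformations of $(C,A,s)$ form $H^0(\cN)$ and the obstructions lie in $H^1(\cN)$. If $H^1(A_0^2(-2R))=0$, the deformation space is smooth of dimension $2d+1-g$.
\end{proposition}

\begin{proof}
Primes denote derivatives in a local coordinate $u$. The linearization of \eqref{eq:contact} is the operator $D:A\otimes V\to K\otimes A^2$ given by
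\begin{equation}\label{eq:D}
D(v)=\omega(v,s')+\omega(s,v')=2\,\omega(v,s')+\big(\omega(s,v)\big)' .
\end{equation}
Infinitesimal changes of coordinate and frame alter $s$ by the sections $as+bs'$, with $a,b\in\cO$. Put
\[
\cN=\ker D\,/\,(\cO s+\cO s').
\]
We compute this sheaf locally.

Consider first a point outside $B$, of multiplicity $r\ge0$ in $R$. Normalize one coordinate of $s$ to be $1$. Then $s'=u^rn$, where $s$ and $n$ span a Lagrangian plane at every point. The functions $h=\omega(s,v)$ and $\omega(v,n)$ can be prescribed freely, and they determine $v$ modulo $\cO s+\cO n$. By \eqref{eq:D},
\[
D(v)=2u^r\omega(v,n)+h' .
\]
Hence $D$ is onto, and $v\mapsto h$ maps $\cN$ onto $\cA$. The kernel is $\cO n/\cO u^rn$, of dimension $r$.

At a point of $B$ we have $s=us_0$, and $s_0,s_0'$ span a Lagrangian plane. With $k=\omega(s_0,v)$, formula \eqref{eq:D} becomes
\[
D(v)=-k+uk'+2u\,\omega(v,s_0').
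\]
Again $D$ is onto. Its kernel is given by $k=uh$ and $\omega(v,s_0')=-uh'/2$, where $h$ is an arbitrary section of $A_0^2$. So $v\mapsto h$ maps $\cN$ onto $\cA$, with kernel
\begin{equation}\label{eq:torsion}
(\cO s_0+\cO s_0')\,/\,\big(\cO\, us_0+\cO\,(s_0+us_0')\big),
\end{equation}
which has dimension $2$. This gives the exact sequence.

Since $D$ is onto, a deformation over an Artin ring lifts locally on $C$ across any small extension. Since $s$ and $s'$ are generically independent, the local lifts have no infinitesimal automorphisms. Their isomorphism classes therefore form a torsor under $\cN$. This proves the statements about $H^0(\cN)$ and $H^1(\cN)$.

Finally, $\cA$ contains $A_0^2(-2R)$ with a quotient of finite support. So the last hypothesis gives $H^1(\cN)=0$. As $\cA$ has colength $\deg R$ in $A_0^2$, we then get $h^0(\cN)=2\deg B+\chi(A_0^2)=2d+1-g$.
\end{proof}

Deforming away base points raises the degree of a map while barely moving its source.

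\begin{lemma}\label{lem:raise}
Let $f:C\to\CP^3$ be a non-degenerate contact immersion of degree $d_0$, with $g\ge2$ and $H^1(f^*\cO(2))=0$. For every $j\ge0$ there are contact immersions $C_t\to\CP^3$ of degree $d_0+j$ with $C_t$ arbitrarily close to $C$ in $\cM_g$.
\end{lemma}

\begin{proof}
Let $f$ be given by $(A_0,s_0)$. Choose a reduced divisor $B$ of degree $j$, at whose points $s_0,s_0',s_0''$ are independent, and regard $s_0$ as a section $s$ of $A_0(B)\otimes V$. By Proposition \ref{prop:def}, the deformation space of this series is smooth. Take an arc in it whose tangent vector is the section of $\cT$ represented by $s_0'$ in \eqref{eq:torsion} at each point of $B$.

Near such a point, a suitable choice of coordinate and frame depending on $t$ gives $s_t=us_0+ts_0'+O(t^2)$. Then
\[
s_t\wedge s_t'=(u^2-t)\,s_0\wedge s_0'+ut\,s_0\wedge s_0''+O(t^2).
\]
If this vanishes with $t\neq0$, then $u=O(t)$ and $u^2-t=O(t^2)$, which is impossible for small $t$. So for small $t\ne0$ the section $s_t$ has no zero near $B$ and defines an immersion there. Away from $B$ the same holds by continuity.
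\end{proof}

\begin{lemma}\label{lem:embed}
If $d\ge g+2$, a general small deformation of a non-degenerate contact immersion of degree $d$ is an embedding.
\end{lemma}

\begin{proof}
The deformation space $S$ is smooth, with tangent space $H^0(A^2)$. By \eqref{eq:D}, the displacement of a point $p$ normal to the curve corresponds bijectively to the $1$-jet of $h$ at $p$. Since $2d\ge2g+3$, the $1$-jets at two distinct points can be prescribed freely. Hence the evaluation map $(t,p,q)\mapsto(f_t(p),f_t(q))$, for $p\ne q$, is a submersion to $\CP^3\times\CP^3$. The inverse image of the diagonal has dimension $\dim S+2-3$, so its image in $S$ has measure zero.
\end{proof}

The last lemma adapts a standard argument of Arbarello and Cornalba \cite{AC1}.

\begin{lemma}\label{lem:dim}
Consider an irreducible family of non-degenerate contact maps, each birational onto its image. The number of parameters of the family, counted up to isomorphism of maps, is at most the value of $h^0(\cA)$ at a general member. If $d\ge g+2$, then $h^0(\cA)\le 2d+1-g-\min(\deg R,2)$.
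\end{lemma}

\begin{proof}
A birational map is determined up to isomorphism by its image. We may thus assume that the parameter space is smooth and maps to the Chow variety by an immersion. A tangent vector with class in $H^0(\cT)$ does not displace a general point of the image in the normal direction. So it leaves the Chow form fixed to first order, and must be zero. The tangent space therefore injects into $H^0(\cA)$.

If $d\ge g+2$, then $A^2$ is non-special and separates all subschemes of length at most $4$. So a condition $h'(p)=0$ is non-trivial, and two conditions $h'(p)=h'(q)=0$, or $h'(p)=h''(p)=0$, are independent.
\end{proof}

\section{Envelopes of Contact Lines}

Let $f:C\to\CP^3$ be a non-degenerate contact map, given by $(A,s)$. The expression $\omega(s(p),s(q))$ is a non-zero section of $A\boxtimes A$ on $C\times C$. We have $\omega(s,s)=\omega(s,s')=0$, and differentiating gives $\omega(s,s'')=0$. So this section vanishes to order at least three along the diagonal $\Delta$. We call the effective divisor
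\[
W_f=\operatorname{div}\omega(s(p),s(q))-3\Delta
\]
the \emph{chord divisor} of $f$. It parametrizes the chords which are contact lines.

It is classical that a general one-parameter family of contact lines has an envelope, which is a contact curve meeting each line twice; see Picard's thesis \cite{Pi}. The envelope has an involution whose graph lies in the chord divisor. We show that for a suitable degree this structure cannot be deformed away.

\begin{lemma}\label{lem:persist}
Let $g\ge2$, and let $\iota\neq\mathrm{id}$ be an involution of $C$ whose quotient has genus $\gamma$. Suppose that
\begin{enumerate}
\item the graph $G$ of $\iota$ occurs in $W_f$ with multiplicity one;
\item $d=2g+4-6\gamma$.
\end{enumerate}
Then, in any deformation of the contact map $f$ over a smooth base, every member close to $f$ has an involution with the same properties.
\end{lemma}

\begin{proof}
By the Hurwitz formula $\iota$ has $2g+2-4\gamma$ fixed points, and $G$ meets $\Delta$ transversally at each of them. Also $G^2=2-2g$. Therefore
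\[
(W_f-G)\cdot G=2d-3(2g+2-4\gamma)-(2-2g)=2(d-2g-4+6\gamma)=0 .
\]
The divisor $W_f-G$ is effective and does not contain $G$, so it is disjoint from $G$. Thus $G$ is a smooth connected component of the scheme $W_f$.

In a deformation $f_t:C_t\to\CP^3$ the chord divisors form a relative effective divisor, which is proper and flat over the base. After shrinking the base, it has a connected component which is smooth over the base and has central fiber $G$. Each fiber $G_t$ is a smooth connected curve in $C_t\times C_t$. It is invariant under the exchange of the factors and has degree one over each factor. It is not the diagonal, since $G$ is not. So $G_t$ is the graph of an involution. The number $G_t\cdot\Delta$ of fixed points is constant, hence so is the genus of the quotient.
\end{proof}

We obtain explicit envelopes from curves on $\CP^1\times\CP^1$.

\begin{lemma}\label{lem:example}
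Let $\gamma\ge0$ and $e\ge\gamma+3$. There is a non-degenerate contact immersion $f:C\to\CP^3$ with
\begin{equation}\label{eq:dg}
g=e+4\gamma-3,\qquad d=2e+2\gamma-2=2g+4-6\gamma,
\end{equation}
such that $H^1(f^*\cO(2))=0$, and such that $C$ has an involution with quotient of genus $\gamma$ whose graph occurs in $W_f$ with multiplicity one.
\end{lemma}

\begin{proof}
By the Riemann existence theorem there are a curve $\Gamma$ of genus $\gamma$ and a map $y:\Gamma\to\CP^1$ of degree $e-\gamma-1\ge2$ with reduced ramification divisor $R_y$. Put $A_y=y^*\cO(1)$.

Let $A_x$ be a general line bundle of degree $\gamma+1$ on $\Gamma$. It has two sections, and $H^1(A_x\otimes A_y)=0$. It defines a map $x:\Gamma\to\CP^1$ of degree $\gamma+1$, whose ramification divisor $R_x$ is reduced and disjoint from $R_y$. Indeed, each possible failure confines $A_x$ to a set of dimension at most $\gamma-1$ in $\operatorname{Pic}\Gamma$:
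\begin{itemize}
\item a base point $p$ makes $K_\Gamma\otimes A_x^{-1}(p)$ effective, of degree $\gamma-2$;
\item a multiple point $p$ of $R_x$ makes $A_x(-3p)$ effective, of degree $\gamma-2$;
\item ramification at a given point $q$ makes $A_x(-2q)$ effective, of degree $\gamma-1$.
\end{itemize}

Let $\pi:C\to\Gamma$ be the double cover defined by $w^2=dy/dx$, with involution $\iota:w\mapsto-w$. It is branched exactly along $R_x+R_y$, which has degree $4\gamma-4+2e>0$. So $C$ is connected, of genus $e+4\gamma-3$. Define $f$ by
\[
s=(w,\;wx,\;1,\;y).
\]
A direct calculation gives
\[
\omega(s,ds)=w^2dx-dy=0,\qquad \omega(s,\iota^*s)=0,\qquad \omega(ds,\iota^*s)=2\,dy\ne0 .
\]
The first identity says that $f$ is contact. The other two show that its image is not a contact line, and that the graph of $\iota$ occurs once in $W_f$.

A M\"obius transformation of $x$ or of $y$ changes $f$ by a symplectic transformation. So, to study $f$ at a given point, we may assume that $x$ and $y$ are finite there. Away from $R_x$ the vector $s$ is then holomorphic. Over $R_y$ its entry $w$ is a local coordinate on $C$, and away from $R_x+R_y$ its entry $y$ is one. Over $R_x$ we use $(1,x,1/w,y/w)$, in which $1/w$ is a local coordinate. Hence $f$ is an immersion.

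The same description shows that the pencil $\langle z_2,z_3\rangle$, which defines $y\circ\pi$, has the reduced inverse image $\widetilde R_x$ of $R_x$ as its base divisor. So $A=f^*\cO(1)=\pi^*A_y(\widetilde R_x)$. This has degree $2(e-\gamma-1)+4\gamma=2e+2\gamma-2$, and
\[
A^2=\pi^*\big(K_\Gamma\otimes A_x^2\otimes A_y^2\big).
\]
The cover is obtained by extracting the square root $w\,dx$ of $dx\,dy$ in the line bundle $\eta=K_\Gamma\otimes A_x\otimes A_y$. Thus $\pi_*\cO_C=\cO_\Gamma\oplus\eta^{-1}$, and
\[
\pi_*A^2=\big(K_\Gamma\otimes A_x^2\otimes A_y^2\big)\oplus\big(A_x\otimes A_y\big).
\]
Both summands have vanishing $H^1$.
\end{proof}

We can now answer Ye's question.

\begin{theorem}\label{thm:red}
Suppose that $d=2g+4-6\gamma$ for an integer $\gamma\ge0$, and that $d\ge g+3$ and $5d\ge4g+50$. Then $\cH(d,g)$ is reducible. It has a component consisting entirely of double covers of curves of genus $\gamma$, and a component whose general member is not such a cover.
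\end{theorem}

\begin{proof}
Put $e=g+3-4\gamma$, so that \eqref{eq:dg} holds. Then $5d-4g=6(e-\gamma)+2$, and the last hypothesis says that $e\ge\gamma+8$. Let $Z\subset\cM_g$ be the locus of curves having an involution with quotient of genus $\gamma$. It is Zariski closed. By Proposition \ref{prop:def}, $\cH(d,g)$ is smooth.

Take the immersion given by Lemma \ref{lem:example} for the pair $(\gamma,e)$. By Lemmas \ref{lem:embed} and \ref{lem:persist}, it deforms to an embedding which still satisfies the hypotheses of Lemma \ref{lem:persist}. Applying that lemma again, we find that a whole neighborhood of this point of $\cH(d,g)$ maps into $Z$. Hence so does the component containing it.

Next apply Lemma \ref{lem:example} to the pair $(\gamma+1,e-4)$, as we may because $e-4\ge(\gamma+1)+3$. This gives a contact immersion $f:C\to\CP^3$ of the same genus $g$ and of degree $d-6$, with $H^1(f^*\cO(2))=0$. The curve $C$ is a double cover of a curve of genus $\gamma+1$. If it were also a double cover of a curve of genus $\gamma$, the two subfields would generate its function field. The Castelnuovo--Severi inequality \cite[Chapter VIII, Exercise C-1]{ACGH} would then give
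\[
g\le2(\gamma+1)+2\gamma+1=4\gamma+3 .
\]
But $g=e+4\gamma-3\ge5\gamma+5$. Thus $C\notin Z$.

By Lemma \ref{lem:raise} with $j=6$, some curve outside $Z$ has a contact immersion of degree $d$. By Lemma \ref{lem:embed}, some curve outside $Z$ has a contact embedding of degree $d$. This point lies on a second component.
\end{proof}

\noindent{\bf Example.} For $\gamma=0$ and $g\ge5$, the scheme $\cH(2g+4,g)$ has a component made up of hyperelliptic curves and a component which is not. The first case is $\cH(14,5)$, where both have dimension $24$. At the other end of the range, $\cH(6\gamma+2,6\gamma-1)$ is reducible for all $\gamma\ge6$; here $d=g+3$.

\medskip
The same lemmas show that the assumption of non-emptiness in Ye's question is automatic for $g\geq 2$, with at most finitely many exceptions.

\begin{corollary}
If $g\ge2$, $d\ge g+2$ and $5d\ge4g+45$, then $\cH(d,g)$ is non-empty.
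\end{corollary}

\begin{proof}
Let $\gamma\ge0$ be the least integer with $d_0=2g+4-6\gamma\le d$, and put $e=g+3-4\gamma$. If $\gamma=0$, then $e\ge3$. Otherwise $d_0\ge d-5$, so $6(e-\gamma)+2=5d_0-4g\ge20$. In both cases $e\ge\gamma+3$. Now apply Lemmas \ref{lem:example}, \ref{lem:raise} and \ref{lem:embed} in turn.
\end{proof}

\section{Contact Curves of Large Degree}

In this section $g\ge2$ and $2d\ge5g+9$, and we write $N=2d+1-g$. We show that the space of contact series is connected, and that it is normal away from curves admitting maps of small degree. This plan follows the treatment of plane curves by Arbarello and Cornalba \cite{AC2}.

Let $M$ be the moduli space of curves of genus $g$ with a symplectic level $3$ structure. It is smooth and irreducible and carries a universal curve. Let $J\to M$ be the relative Picard variety of degree $d$. Since $d\ge2g-1$, the spaces $\mathbb P(H^0(A)\otimes V)$ form an \'etale locally trivial bundle over $J$. Its total space is smooth of dimension
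\[
(3g-3)+g+4(d+1-g)-1=4d .
\]
Inside the open set where the coordinates of $s$ are independent, equation \eqref{eq:contact} defines the scheme $\cQ$ of contact series. Its germs are the deformation spaces of Section 1. It is locally cut out by $h^0(K\otimes A^2)=2d+g-1$ equations, so all its components have dimension at least $N$. For $U\subset M$, let $\cQ_U$ be the part of $\cQ$ lying over $U$.

\begin{lemma}\label{lem:conn}
For every non-empty Zariski open set $U\subset M$, the scheme $\cQ_U$ is connected and maps onto $U$.
\end{lemma}

\begin{proof}
Consider the Gaussian map \cite{Wa}
\[
\Phi:\textstyle\bigwedge^2H^0(A)\longrightarrow H^0(K\otimes A^2),\qquad a\wedge b\longmapsto a\,db-b\,da .
\]
Its kernel is classically the space of linear complexes containing the tangent lines of the curve; see \cite{CiM}. Let $\cP(C,A)$ be the set of points of $\mathbb P(\ker\Phi)$ of rank at most $4$.

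The tensors of rank at most $4$ form an irreducible projective variety of dimension $4(d+1-g)-11$. The set $\cP(C,A)$ is its section by a linear space of codimension at most $2d+g-1$. The first number exceeds the second by $2d-5g-6>0$. An irreducible projective variety meets any linear space of codimension less than its dimension in a non-empty connected set \cite[Theorem 2.1]{FL}. So $\cP(C,A)$ is non-empty and connected.

The sets $\cP(C,A)$ are the fibers of a proper map $\cP\to J$. The part of $J$ over $U$ is connected, so the part $\cP_U$ of $\cP$ over $U$ is connected as well.

No tensor $a\wedge b\ne0$ lies in $\ker\Phi$, since $b/a$ is not constant. So every point of $\cP$ has rank exactly $4$. It can be written as $[a_0\wedge a_1-a_2\wedge a_3]$ with independent sections $a_i$. The equation $\Phi=0$ is then \eqref{eq:contact} for $s=(a_0,a_1,a_2,a_3)$, and $[s]$ is determined up to the action of $\mathrm{PSp}(V)$. Thus $\cQ_U\to\cP_U$ is a principal bundle for the connected group $\mathrm{PSp}(V)$, and the lemma follows.
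\end{proof}

Let $Y\subset\cM_g$ be the closure of the set of curves which admit a map of some degree $k$, with $2\le k\le3g+5-d$, onto another curve. It is empty when $d\ge3g+4$. Covers of $\CP^1$ of degree $k$ depend on at most $2g+2k-5$ moduli, and covers of curves of positive genus on at most $2g-2$. Hence
\begin{equation}\label{eq:codim}
\operatorname{codim}Y\ \ge\ 2d-5g-8\ >\ 0 .
\end{equation}
From now on $U\subset M$ is the inverse image of $\cM_g\setminus Y$.

\begin{lemma}\label{lem:normal}
The scheme $\cQ_U$ is normal, of pure dimension $N$, and the immersions without base points are dense in it.
\end{lemma}

\begin{proof}
We stratify $\cQ_U$ by $b=\deg B$, by $r=\deg R$, and by the degree $k$ of $f$ onto its image. There are three cases.

\smallskip\noindent Case 1: $k=1$ and $b\le1$.
The map $f$ has degree $d-b\ge g+2$, and $B$ depends on $b$ parameters. By Lemma \ref{lem:dim} the stratum has dimension at most $N-b-\min(r,2)$.

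\smallskip\noindent Case 2: $k=1$ and $b\ge2$.
By the Riemann--Roch and Clifford theorems,
\[
h^0(A_0^2)\le\max(N-2b,\ d-b+1).
\]
By Lemma \ref{lem:dim} the stratum has dimension at most $\max(N-b,d+1)\le N-2$.

\smallskip\noindent Case 3: $k\ge2$.
The choice of $U$ gives $k\ge3g+6-d$. The map $f$ factors through the normalization $C'$ of its image. The image is a non-degenerate contact curve, so it has degree $d'\ge3$. By Lemma \ref{lem:dim} it depends on at most $2d'+1$ parameters. The cover $C\to C'$ is determined up to finitely many choices by its branch points, of which there are at most $2g-2+2k$. Finally $b=d-kd'$. The stratum therefore has dimension at most
\[
d+2g-1+2k-(k-2)d'\ \le\ d+2g+5-k\ \le\ N-2 .
\]

Outside a set of dimension at most $N-2$ we are thus left with the cases $(b,r)=(0,0)$, $(1,0)$ and $(0,1)$. The last two account for a set of dimension at most $N-1$. In all three, $A_0^2(-2R)$ has degree at least $2d-2>2g-2$. So Proposition \ref{prop:def} shows that $\cQ$ is smooth of dimension $N$ at these points.

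Every component of $\cQ$ has dimension at least $N$. It follows that $\cQ_U$ has pure dimension $N$ and that the locus $b=r=0$ is dense in it. It is therefore a local complete intersection. Being smooth in codimension one, it is normal by Serre's criterion.
\end{proof}

\begin{theorem}\label{thm:irr}
Let $g\ge2$.
\begin{enumerate}
\item If $d\ge3g+4$, then $\cH(d,g)$ is non-empty and irreducible, of dimension $2d+1-g$. So is the space of all non-degenerate contact maps of degree $d$ from curves of genus $g$.
\item If $2d\ge5g+9$, then exactly one component of $\cH(d,g)$ dominates $\cM_g$. The image of any other component has codimension at least $2d-5g-8$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:conn} and \ref{lem:normal}, $\cQ_U$ is connected and normal, hence irreducible. It contains immersions. By Lemma \ref{lem:embed} the embeddings of degree $d$ form a non-empty Zariski open subset of it. This subset is irreducible, and it dominates $U$ because $\cQ_U$ does. Forgetting the level structure maps it onto the part of $\cH(d,g)$ lying over $\cM_g\setminus Y$. With \eqref{eq:codim}, this proves (2).

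If $d\ge3g+4$, then $Y$ is empty and $\cQ_U=\cQ$. The maps and the embeddings are then non-empty open subsets of an irreducible variety, which proves (1).
\end{proof}

Under Bryant's correspondence \cite{Br}, contact immersions of degree $d$ are the twistor lifts of the superminimal immersions of positive spin and area $4\pi d$ in the unit sphere $S^4$. For $d\ge g+2$ they form a smooth space in which $\cH(d,g)$ is Zariski open and dense, by Proposition \ref{prop:def} and Lemma \ref{lem:embed}. So the two spaces have the same connected components, and we obtain the following.

\begin{corollary}
Let $g\ge2$. The moduli space of superminimal immersions into $S^4$ of positive spin, genus $g$ and area $4\pi d$, with varying conformal structure, is connected for $d\ge3g+4$. It is disconnected for the pairs $(d,g)$ of Theorem \ref{thm:red}.
\end{corollary}

\noindent{\bf Remark.} For the space of all contact maps, the bound in Theorem \ref{thm:irr}(1) is nearly optimal. Smooth rational contact curves exist in every degree $m\ge3$ \cite[Remark 4.4]{Lv}, and they depend on $2m+1$ parameters. Their double covers of genus $g$ have degree $d=2m$ and depend on $d+2g+3$ parameters. This is at least $N$ when $d\le3g+2$. So the space of maps is reducible for all even $d$ with $(5g+9)/2\le d\le3g+2$.

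\medskip
These double covers are not points of the Hilbert scheme, and the envelopes of Section 2 exist only for $d\le2g+4$. The range $2g+5\le d\le3g+3$ therefore remains open for $\cH(d,g)$. By Theorem \ref{thm:red}, a positive answer to the following would be the best possible for $g\ge5$.

\begin{question}
Is $\cH(d,g)$ irreducible whenever $d\ge2g+5$?
\end{question}

\begin{thebibliography}{ACGH}

\bibitem[AC1]{AC1} E. Arbarello and M. Cornalba, \emph{Su una congettura di Petri}, Comment. Math. Helv. 56 (1981), 1--38.

\bibitem[AC2]{AC2} E. Arbarello and M. Cornalba, \emph{A few remarks about the variety of irreducible plane curves of given degree and genus}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 467--488.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of Algebraic Curves I}, Springer, 1985.

\bibitem[Br]{Br} R. Bryant, \emph{Conformal and minimal immersions of compact surfaces into the 4-sphere}, J. Differential Geom. 17 (1982), 455--473.

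\bibitem[Ch]{Ch} Q.-S. Chi, \emph{The dimension of the moduli space of superminimal surfaces of a fixed degree and conformal structure in the 4-sphere}, Tohoku Math. J. 52 (2000), 299--308.

\bibitem[CM]{CM} Q.-S. Chi and X. Mo, \emph{The moduli space of branched superminimal surfaces of a fixed degree, genus and conformal structure in the four-sphere}, Osaka J. Math. 33 (1996), 669--696.

\bibitem[CiM]{CiM} C. Ciliberto and R. Miranda, \emph{Gaussian maps for certain families of canonical curves}, in: Complex Projective Geometry, London Math. Soc. Lecture Note Ser. 179, 1992, 106--127.

\bibitem[Ei]{Ei} L. Ein, \emph{Hilbert scheme of smooth space curves}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 469--478.

\bibitem[Fu]{Fu} B. Fu, \emph{The classification of Fano contact manifolds revisited}, arXiv:2611.01423.

\bibitem[FL]{FL} W. Fulton and R. Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, in: Lecture Notes in Math. 862, Springer, 1981, 26--92.

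\bibitem[Lo]{Lo} B. Loo, \emph{The space of harmonic maps of $S^2$ into $S^4$}, Trans. Amer. Math. Soc. 313 (1989), 81--102.

\bibitem[Lv]{Lv} S. Lvovski, \emph{On Legendrian curves in $\mathbb P^3$}, arXiv:2008.01418.

\bibitem[OAI]{OAI} OpenAI, \emph{Contact Fano manifolds and the LeBrun--Salamon conjecture}, preprint, 2026.

\bibitem[Pi]{Pi} \'E. Picard, \emph{Application de la th\'eorie des complexes lin\'eaires \`a l'\'etude des surfaces et des courbes gauches}, Th\`ese, Paris, 1877.

\bibitem[Wa]{Wa} J. Wahl, \emph{Gaussian maps on algebraic curves}, J. Differential Geom. 32 (1990), 77--98.

\bibitem[Ye]{Ye} Y.-G. Ye, \emph{Complex contact threefolds and their contact curves}, arXiv:alg-geom/9202003.

\end{thebibliography}
\end{document}
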